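\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\p{\partial}
\def\dif{{\mathord{{\rm d}}}}
\def\div{\mathord{{\rm div}}\,}
\def\mE{{\mathbb E}}
\def\mN{{\mathbb N}}
\def\mR{{\mathbb R}}
\def\bP{{\mathbf P}}
\def\bE{{\mathbf E}}
\def\cF{{\mathcal F}}
\def\sL{{\mathscr L}}
\def\BV{{\mathrm{BV}}}
\def\tp{{\mathrm t}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\allowdisplaybreaks

\begin{document}

\title[Stochastic Flows of SDEs with BV Drifts]{An Elementary Construction of
Stochastic Flows for SDEs with BV Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
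We give a short proof of X.~Zhang's theorem on the existence and uniqueness of
almost everywhere stochastic invertible flows for SDEs with irregular
coefficients. The two cases of that theorem, BV drift with constant diffusion
and Sobolev drift with non-constant diffusion, are treated by one argument,
which also allows a BV drift together with a non-constant diffusion. Existence,
uniqueness and invertibility all come from It\^o's formula for a logarithmic
distance adapted to the drift. This distance is built from the Newtonian
potential and a lemma on matrices. No transport equation, commutator estimate,
maximal function or rank-one theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an $m$-dimensional Brownian motion on the Wiener space
$(\Omega,\cF,P)$, with completed natural filtration $(\cF_t)_{t\geq0}$. We are
concerned with the It\^o equation
\begin{equation}\label{SDE}
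\dif X_t=b(X_t)\dif t+\sigma(X_t)\dif W_t,\quad X_0=x\in\mR^d,
\end{equation}
in which the drift $b:\mR^d\to\mR^d$ may be discontinuous and the matrix
$\sigma:\mR^d\to\mR^{d\times m}$ may be degenerate.

For $\sigma=0$ and $b$ of bounded divergence, a flow defined for almost every
$x$ was constructed by DiPerna and Lions \cite{Di-Li} when $b$ is Sobolev, and
by Ambrosio \cite{Am} when $b$ is BV. Both go through renormalized solutions of
the transport equation. For Sobolev fields, Crippa and De Lellis \cite{Cr-De},
developing an idea of \cite{Am-Le-Ma}, replaced this by an estimate of
$\log(1+|X_t-\hat X_t|/\delta)$ for two flows $X,\hat X$. Direct arguments have
been harder to find in the BV case. Jabin \cite{Ja} reached $W^{1,1}$ and SBV
fields. Hauray and Le Bris \cite{Ha-Le} proved uniqueness, but not existence,
by means of anisotropic kernels. Nguyen \cite{Ng} obtained the logarithmic
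estimate for all BV fields, and even for their singular integrals, using
Alberti's rank-one theorem \cite{Al} and a delicate bound for a Kakeya type
maximal function. Another approach, by untangling of trajectories, is designed
for more general divergences (cf. \cite{Bi-Bo,ABRV}).

For equation (\ref{SDE}), Zhang \cite[Theorem 2.6]{Zh} proved that there is a
unique almost everywhere stochastic invertible flow in two situations, by two
separate methods. When $b$ is BV and $\sigma$ is constant, he develops a theory
of stochastic transport equations on top of Ambrosio's commutator estimate.
When $\nabla b\in(L\log L)_{loc}$ and $\sigma$ is non-constant, he extends the
method of \cite{Cr-De} and finds the inverse by reversing time. More results
for Sobolev coefficients are in \cite{Fa-Lu-Th,Zh2}. The BV case can also be
reduced to a random ODE, as noted in \cite{Zh}. Li and Luo \cite{Li-Lu} did
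this for diffusion coefficients of class $C^{3+\delta}_b$ and drifts of
sublinear growth. Such a reduction leaves the main difficulty to Ambrosio's
theorem.

Here we prove Zhang's theorem without using any result on flows of non-smooth
vector fields. The starting point is that, for every constant matrix $S$,
\begin{equation}\label{ID}
\Delta v^i=\p_j\big(\p_jv^i-S_{ik}\p_kv^j+S_{ij}\,\div v\big),
\end{equation}
with summation over repeated indices. So, if $\div v$ is integrable, the
increments of $v$ are controlled by the singular part of $Dv-S(Dv)^\tp$, and we
are free to choose $S$. It turns out that for \emph{any} matrix $M$, a linear
change of coordinates and a choice of $S$ make $M-SM^\tp$ as small as we like.
Gluing these coordinates by a partition of unity, we find that the logarithm of
the distance between two solutions, truncated at scale $\delta$, varies only by
$o(|\log\delta|)$. Since it cannot increase much, solutions do not branch, which
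gives existence and uniqueness. Since it cannot decrease much, they do not
merge, which gives invertibility.

Several ingredients are borrowed. The logarithmic functional is that of
\cite{Am-Le-Ma,Cr-De}, applied to SDEs in \cite{Zh}. The kernel
$|z|^{1-d}(\delta+|z|)^{-1}$, used in place of the maximal function, comes from
the work of Jabin \cite{Ja} and Champagnat and Jabin \cite{Ch-Ja}. Increments of
fields given by a convolution were estimated in \cite{Bo-Cr}. Anisotropic
scalings go back to Bouchut \cite{Bo} and to \cite{Am}, and appear in
logarithmic functionals in \cite{Bo-Bo-Cr}. A functional whose anisotropy
depends on the position was introduced in \cite{Ng}, which is the work closest
to ours. Freezing the polar of a singular measure and then inverting an elliptic
operator is in the spirit of De Philippis and Rindler \cite{De-Ri}. Deriving
injectivity from a lower bound on the two-point motion follows Kunita
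\cite{Ku}. What we add is the use of (\ref{ID}) with Lemma \ref{Le2}, which
takes the place of the rank-one theorem and the Kakeya estimate, and a proof of
invertibility that runs forward in time.

The plan is as follows. Section 2 contains the definition of the flow and the
theorem. In Section 3 we collect standard bounds for smooth approximations. In
Section 4, which is deterministic, we construct the logarithmic distance. In
Section 5 we apply It\^o's formula to it, and in Section 6 we prove the theorem.

\section{Main Result}

We write $\sL$ for the Lebesgue measure, $B_R:=\{|x|\leq R\}$, and
$\mu\circ X$ for the image of a measure $\mu$ under a map $X$. For a matrix
valued measure $\mu$, its total variation is $\|\mu\|$ and its singular part
with respect to $\sL$ is $\mu^s$. For a BV field $v$ we put
$(Dv)_{ij}:=\p_jv^i$ and $D^sv:=(Dv)^s$. Finally,
$(\div\sigma)^l:=\p_i\sigma^{il}$ and $f^*_T:=\sup_{t\in[0,T]}|f_t|$.

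\textsc{Convention:} Repeated coordinate indices are summed, and derivatives are
distributional. A constant $c_d$ depends on the dimension alone. A constant $C$
may depend on the coefficients and on fixed parameters such as $T,R,\kappa$, but
never on the scale $\delta$, the approximation indices or the starting points.

The following notion is that of \cite[Definition 2.1]{Zh}.

\begin{definition}\label{Def}
A measurable field $X:\mR_+\times\Omega\times\mR^d\to\mR^d$ is an {\bf almost
everywhere stochastic flow} of (\ref{SDE}) if it has properties {\bf(A)} and
{\bf(B)} below. It is an {\bf almost everywhere stochastic invertible flow} if
it also has property {\bf(C)}.
\begin{enumerate}[{\bf(A)}]
\item For a.e. $x$, the process $X_t(x)$ is continuous and adapted,
$|b(X_t(x))|+|\sigma(X_t(x))|^2$ is a.s. locally integrable in $t$, and
(\ref{SDE}) holds.
\item For each $t\geq0$, a.s. $\sL\circ X_t\ll\sL$. For each $T>0$ there is a
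constant $K$ such that for all Borel $\varphi\geq0$,
\begin{equation}\label{Den}
\sup_{t\in[0,T]}\mE\int_{\mR^d}\varphi(X_t(x))\dif x
\leq K\int_{\mR^d}\varphi(x)\dif x.
\end{equation}
\item For each $t\geq0$, a.s. there is a measurable map $X_t^{-1}$ with
$X_t(X_t^{-1}(x))=X_t^{-1}(X_t(x))=x$ for a.e. $x$, and
$\sL\circ X_t^{-1}=\rho_t\sL$, where
\begin{equation}\label{Rho}
\rho_t:=\exp\left\{\int^t_0\Big[\div b-\frac12\p_i\sigma^{jl}\p_j\sigma^{il}\Big](X_s)\dif s
+\int^t_0\div\sigma(X_s)\dif W_s\right\}.
\end{equation}
For a.e. $x$, the process
$[|\div b|+|\p_i\sigma^{jl}\p_j\sigma^{il}|+|\div\sigma|^2](X_s(x))$ is required
to be a.s. locally integrable in $s$.
\end{enumerate}
\end{definition}

We shall prove:

\begin{theorem}\label{Main}
Suppose that
\begin{gather}
b\in\BV_{loc},\qquad \frac{|b(x)|}{1+|x|},\ \ \div b(x)\in L^\infty(\mR^d),\label{H1}\\
|\nabla\sigma(x)|,\ \ \sup_{|z|\leq1}|\sigma(x-z)|\cdot|\nabla\div\sigma|(x)\in L^\infty(\mR^d).\label{H2}
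\end{gather}
Then (\ref{SDE}) has an almost everywhere stochastic invertible flow $X$. If
$\hat X$ is any almost everywhere stochastic flow of (\ref{SDE}), then for
$(P\times\sL)$-a.e. $(\omega,x)$ we have $\hat X_t(\omega,x)=X_t(\omega,x)$ for
all $t\geq0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 2.6]{Zh}, the last two conditions of (\ref{H1}) are assumed
together with one of the following: $b\in\BV_{loc}$ and $\sigma$ is constant; or
$|\nabla b|\in(L\log L)_{loc}$ and (\ref{H2}) holds. A constant $\sigma$
satisfies (\ref{H2}), and $|\nabla b|\in(L\log L)_{loc}$ implies
$b\in\BV_{loc}$. Thus Theorem \ref{Main} contains both cases. As in \cite{Zh},
it is understood in (\ref{H2}) that the distribution $\nabla\div\sigma$ is a
locally integrable function.
\end{remark}

\begin{remark}\label{Re}
By (\ref{Den}), Definition \ref{Def} is not affected if the coefficients or
their derivatives are changed on a null set. We therefore take $\sigma$
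Lipschitz, and $b/(1+|x|)$, $\div b$, $\nabla\sigma$ Borel and bounded
everywhere. The integrability requirements in {\bf(A)} and {\bf(C)} then hold
along every continuous path.
\end{remark}

\section{Preliminaries}

Apart from basic stochastic calculus and measure theory, we use three textbook
facts.

\begin{enumerate}[{\bf(F1)}]
\item If $b,\sigma\in C^\infty_c$, then (\ref{SDE}) generates a flow of
diffeomorphisms with $\det\nabla X_t=\rho_t$. For $\varphi\in C_c^\infty$, the
function $u_t(x):=\mE\varphi(X_t(x))$ is smooth and solves
$\p_tu=\frac12\sigma^{il}\sigma^{jl}\p^2_{ij}u+b^i\p_iu$ (cf. \cite{Ku}).
\item If $N$ is a continuous martingale with $N_0=0$ and
$\langle N\rangle_T\leq a$, then $P(N^*_T\geq r)\leq2e^{-r^2/(2a)}$ for $r>0$
(cf. \cite[Chapter IV]{Re-Yo}).
\item If $\mu$ is a Borel measure on $\mR^d$ and $X:\mR^d\to\mR^d$ is a Borel
map with $\mu\circ X=\sL$, then $\mu=\int\nu_w\dif w$ for a Borel family of
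probability measures such that $\nu_w(\{X=w\})=1$ for a.e. $w$. This is the
disintegration theorem (cf. \cite[Chapter 6]{Ka}), applied on the preimage of
each unit cube.
\end{enumerate}

Choose a probability density $\varrho\in C^\infty_c(B_{1/2})$ and a function
$\zeta\in C_c^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_1$. With
$\varrho_n(x):=n^d\varrho(nx)$ and $\zeta_n(x):=\zeta(x/n)$, set
$$
b_n:=\zeta_n\cdot(b*\varrho_n),\qquad\sigma_n:=\zeta_n\cdot(\sigma*\varrho_n).
$$
Then $\sigma_n\to\sigma$ locally uniformly,
$(b_n,\div b_n,\nabla\sigma_n)\to(b,\div b,\nabla\sigma)$ a.e., and
\begin{equation}\label{Uni}
\frac{|b_n|+|\sigma_n|}{1+|x|}+|\div b_n|+|\nabla\sigma_n|
+|\sigma_n|\cdot|\nabla\div\sigma_n|\leq C.
\end{equation}
Indeed, on $B_{2n}$ we have $|b*\varrho_n|+|\sigma*\varrho_n|\leq Cn$, while
$|\nabla^j\zeta_n|\leq Cn^{-j}$. This bounds all terms in which $\zeta_n$ is
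differentiated. Of the remaining terms, the only one needing comment is
$$
|\sigma*\varrho_n|\cdot|(\nabla\div\sigma)*\varrho_n|(x)
\leq\iint|\sigma(x-y)|\,|\nabla\div\sigma|(x-y')\varrho_n(y)\varrho_n(y')\dif y\dif y',
$$
which is bounded by (\ref{H2}) because $|y-y'|\leq1$.

Let $X^n$ be the smooth flow with coefficients $(b_n,\sigma_n)$, and let
$\rho^n$ be its Jacobian.

\begin{lemma}\label{Le1}
Let $T>0$ and $p\in\mR$. The flows $X^n$ satisfy (\ref{Den}) with a constant $K$
independent of $n$. Moreover, for $t\in[0,T]$,
\begin{gather}
\mE|X^n(x)^*_T|^2\leq C(1+|x|^2),\label{Mo1}\\
\mE(1+|X^n_t(x)|^2)^p\leq C(1+|x|^2)^p,\qquad\mE\rho^n_t(x)^4\leq C.\label{Mo2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds on $X^n$ are the usual consequences of linear growth, by the
formula of It\^o and the inequalities of Doob and Gronwall. By (\ref{Rho}) and
(\ref{Uni}), $(\rho^n_t)^4$ is at most a constant times an exponential
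martingale, which gives the last bound.

For $0\leq\varphi\in C^\infty_c$, the functions $u_t:=\mE\varphi(X^n_t)$ vanish
outside a fixed ball, since points outside $B_{2n}$ do not move. By {\bf(F1)},
integration by parts and (\ref{Uni}),
$$
\frac{\dif}{\dif t}\int u_t=\int u_t\Big[\sigma_n^{il}\p_i(\div\sigma_n)^l
+\frac12|\div\sigma_n|^2+\frac12\p_i\sigma_n^{jl}\p_j\sigma_n^{il}-\div b_n\Big]
\leq C\int u_t.
$$
Hence (\ref{Den}) holds with $K=e^{CT}$ for such $\varphi$, and so for all Borel
$\varphi\geq0$.
\end{proof}

\section{A Logarithmic Distance Adapted to a BV Drift}

For $d\times d$ matrices $A$ and $S$, with $A$ invertible, define a linear map on
matrices by
$$
\Lambda_{A,S}(M):=AMA^{-1}-S(AMA^{-1})^\tp.
$$

\begin{lemma}\label{Le2}
For every $d\times d$ matrix $M$, we have $\inf_{A,S}|\Lambda_{A,S}(M)|=0$.
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto the range of $M$, and let
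$A:=sQ+(I-Q)$ with $s>0$. The matrix
$$
N:=AMA^{-1}=sMA^{-1}=MQ+sM(I-Q)
$$
has the same range as $M$. So $Q=NF$ for some matrix $F$, and
$Q=Q^\tp=F^\tp N^\tp$. For $S:=MF^\tp$ we get $SN^\tp=MQ$, that is,
$\Lambda_{A,S}(M)=sM(I-Q)$. Now let $s\to0$.
\end{proof}

The next lemma shows that $\Lambda_{A,S}(D^sv)$ controls the increments of $v$
in the norm $|A\cdot|$. The essential point is that $c_d$ does not depend on $A$
or $S$.

\begin{lemma}\label{Le3}
Let $v:\mR^d\to\mR^d$ be a Borel $\BV$ field with compact support and
$\div v\in L^1$. Fix $A,S$ and $R,\eps>0$. Then there are Borel functions
$g_\delta:\mR^d\to[0,\infty]$, $\delta\in(0,1)$, such that for all
$x,y\in\mR^d$,
\begin{equation}\label{Inc}
|A(v(x)-v(y))|\leq\big(g_\delta(x)+g_\delta(y)\big)\big(\delta+|A(x-y)|\big),
\end{equation}
and
\begin{equation}\label{Int}
\int_{B_R}g_\delta\leq c_d\big(\|\Lambda_{A,S}(D^sv)\|+\eps\big)|\log\delta|+C.
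\end{equation}
\end{lemma}

\begin{proof}
The field $\tilde v(x):=Av(A^{-1}x)$ satisfies the same assumptions as $v$, and
$\|\Lambda_{I,S}(D^s\tilde v)\|=|\det A|\cdot\|\Lambda_{A,S}(D^sv)\|$. If
$\tilde g_\delta$ works for $(\tilde v,I,S)$, then
$g_\delta(x):=\tilde g_\delta(Ax)$ satisfies (\ref{Inc}), and the factor
$|\det A|$ cancels on integration. Since $R$ and $\eps$ are arbitrary, we may
assume $A=I$.

The measure $\mu:=Dv-S(Dv)^\tp+(\div v)S$ has compact support, and
$\mu^s=\Lambda_{I,S}(D^sv)$. Identity (\ref{ID}), in which the last two terms
cancel, says that $\Delta v^i=\p_j\mu_{ij}$. Let $\Gamma(z):=z/(d|B_1||z|^d)$ be
the gradient of the fundamental solution of $\Delta$. As $v$ has compact support,
$$
v^i=\Gamma^j*\mu_{ij}\quad\text{a.e.}
$$
Approximating the absolutely continuous part of $\mu$ in $L^1$, we write
$\mu=f\sL+\nu$ with $f\in C^\infty_c$ and $\|\nu\|\leq\|\mu^s\|+\eps$. The field
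$\Gamma^j*f_{\cdot j}$ is Lipschitz, say with constant $C_f$.

For $0<|p|\leq|q|$ we have
$$
|\Gamma(p)-\Gamma(q)|\leq c_d|p|^{1-d},\qquad
|\Gamma(p)-\Gamma(q)|\leq c_d|p|^{-d}|p-q|.
$$
The second bound follows from the mean value theorem if $|p-q|\leq|p|/2$, and
from the first bound otherwise. Adding $\delta$ times the first to $|p|$ times
the second, and using symmetry, we obtain for all $p,q$
\begin{equation}\label{Ker}
|\Gamma(p)-\Gamma(q)|\leq\big(k_\delta(p)+k_\delta(q)\big)(\delta+|p-q|),\qquad
k_\delta(p):=\frac{c_d}{|p|^{d-1}(\delta+|p|)},
\end{equation}
where $\Gamma(0):=0$ and $k_\delta(0):=\infty$.

Put $g_\delta:=\infty$ on the null set where the integrals $\Gamma^j*\mu_{ij}$
fail to converge absolutely to $v^i$, and $g_\delta:=C_f+k_\delta*|\nu|$
elsewhere. Taking $p=x-w$, $q=y-w$ in (\ref{Ker}) and integrating against
$|\nu|(\dif w)$ gives (\ref{Inc}). Since $\nu$ has compact support and
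$\int_{B_r}k_\delta=c_d\log(1+r/\delta)$, we also get (\ref{Int}).
\end{proof}

We now glue together the norms provided by Lemma \ref{Le2}.

\begin{proposition}\label{Pro}
Assume (\ref{H1}) and fix $R,\kappa>0$. For each $\delta\in(0,1)$ there are a
smooth function $\Phi_\delta(x,z)$ on $\mR^d\times\mR^d$ and a Borel function
$G_\delta:\mR^d\to[0,\infty]$ such that
\begin{gather}
|\Phi_\delta(x,z)-\log(\delta+|z|)|\leq C,\label{P1}\\
|\nabla_x^j\nabla_z^k\Phi_\delta(x,z)|\leq C(\delta+|z|)^{-k},\quad 1\leq j+k\leq2,\label{P2}\\
|\nabla_z\Phi_\delta(x,x-y)\cdot(b(x)-b(y))|\leq G_\delta(x)+G_\delta(y),\quad x,y\in B_R,\label{P3}\\
\int_{B_R}G_\delta\leq\kappa|\log\delta|+C.\label{P4}
\end{gather}
\end{proposition}

\begin{proof}
After multiplication by a cutoff function equal to $1$ on $B_R$, we may assume
that $b$ is bounded and has compact support. Write $D^sb=M(x)\lambda$, where
$\lambda:=|D^sb|$ is a finite measure and $|M(x)|=1$. Let $\eps>0$.

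(Step 1): \emph{A partition of unity.} Take a sequence
$(A_\alpha,S_\alpha)_{\alpha\geq1}$ which is dense among all pairs $(A,S)$, and
set $\Lambda_\alpha:=\Lambda_{A_\alpha,S_\alpha}$. By Lemma \ref{Le2} and
dominated convergence, there is a $J$ with
$$
\int\min_{\alpha\leq J}|\Lambda_\alpha(M(x))|\,\lambda(\dif x)<\eps.
$$
Split $\mR^d$ into Borel sets $E_1,\dots,E_J$ such that on $E_\alpha$ the minimum
is attained at $\alpha$. Any compact sets $F_\alpha\subset E_\alpha$ are
disjoint, so there are nonnegative $\chi_1,\dots,\chi_J\in C_b^\infty(\mR^d)$
with $\sum_\alpha\chi_\alpha=1$ and $\chi_\alpha=1$ on $F_\alpha$. We choose the
$F_\alpha$ with $\lambda(E_\alpha\setminus F_\alpha)$ so small that the fields
$v_\alpha:=\chi_\alpha b$ satisfy
$$
\sum_\alpha\|\Lambda_\alpha(D^sv_\alpha)\|
=\sum_\alpha\int\chi_\alpha|\Lambda_\alpha(M)|\,\dif\lambda<\eps.
$$
Lemma \ref{Le3}, applied to $(v_\alpha,A_\alpha,S_\alpha)$ with $\eps/J$ in place
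of $\eps$, yields functions $g_{\alpha,\delta}$ such that
\begin{equation}\label{Sum}
\sum_\alpha\int_{B_R}g_{\alpha,\delta}\leq2c_d\eps|\log\delta|+C.
\end{equation}

(Step 2): \emph{The distance.} Define
$$
\ell_\alpha(z):=\frac12\log(\delta^2+|A_\alpha z|^2),\qquad
\Phi_\delta(x,z):=\sum_\alpha\chi_\alpha(x)\ell_\alpha(z).
$$
The $A_\alpha$ are invertible and finite in number. Hence
$|\ell_\alpha(z)-\log(\delta+|z|)|\leq C$, and
$|\nabla^k\ell_\alpha(z)|\leq C(\delta+|z|)^{-k}$ for $k=1,2$. This gives
(\ref{P1}), and (\ref{P2}) for $k\geq1$. For $k=0$, we use
$\sum_\alpha\nabla^j\chi_\alpha=0$ to write
$\nabla^j_x\Phi_\delta=\sum_\alpha\nabla^j\chi_\alpha\cdot(\ell_\alpha-\log(\delta+|z|))$,
which is bounded.

Next, $|\nabla\ell_\alpha(z)\cdot h|\leq2|A_\alpha h|/(\delta+|A_\alpha z|)$ for
all $h\in\mR^d$, and
$$
\chi_\alpha(x)(b(x)-b(y))=v_\alpha(x)-v_\alpha(y)-(\chi_\alpha(x)-\chi_\alpha(y))b(y).
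$$
The last term has norm at most $C|x-y|$. So (\ref{Inc}) gives (\ref{P3}) with
$G_\delta:=C+2\sum_\alpha g_{\alpha,\delta}$. Finally, (\ref{P4}) follows from
(\ref{Sum}) if we take $\eps:=\kappa/(4c_d)$.
\end{proof}

\section{An Estimate for the Two-Point Motion}

To treat the equation and its approximations together, we put
$(b_\infty,\sigma_\infty):=(b,\sigma)$ and, for a given $R$,
$$
\eps_n:=\int_{B_R}|b_n-b|+\sup_{B_R}|\sigma_n-\sigma|,\qquad n\in\mN\cup\{\infty\}.
$$
Then $\eps_n\to0=\eps_\infty$.

\begin{lemma}\label{Key}
Fix $T,R,\kappa>0$. Let $\delta\in(0,1)$, and let $n,k\in\mN\cup\{\infty\}$
satisfy $\eps_n,\eps_k\leq\delta$. There is a Borel function
$H:\mR^d\to[0,\infty]$ with
\begin{equation}\label{K1}
\int_{\mR^d}H\leq\kappa|\log\delta|+C
\end{equation}
and the following property. Let $\xi$ and $\eta$ solve (\ref{SDE}) with
coefficients $(b_n,\sigma_n)$ and $(b_k,\sigma_k)$ respectively, from any two
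starting points. Then a.s. on $\{\xi^*_T\vee\eta^*_T<R\}$,
\begin{equation}\label{K2}
\sup_{t\in[0,T]}\left|\log\frac{\delta+|\xi_t-\eta_t|}{\delta+|\xi_0-\eta_0|}\right|
\leq C+\int^T_0\big(H(\xi_s)+H(\eta_s)\big)\dif s+\Theta,
\end{equation}
where $\Theta\geq0$ is a random variable satisfying
\begin{equation}\label{K3}
P(\Theta\geq r)\leq2e^{-r^2/C},\quad r>0.
\end{equation}
\end{lemma}

\begin{proof}
Take $\Phi=\Phi_\delta$ and $G_\delta$ from Proposition \ref{Pro}. Set
$Z:=\xi-\eta$, $a:=\sigma_n(\xi)$ and $e:=\sigma_n(\xi)-\sigma_k(\eta)$. It\^o's
formula reads
\begin{align*}
\dif\Phi(\xi,Z)={}&\nabla_z\Phi\cdot(b_n(\xi)-b_k(\eta))\dif t
+\big[\p_{x_i}\Phi\,a^{il}+\p_{z_i}\Phi\,e^{il}\big]\dif W^l_t\\
&+\Big[\nabla_x\Phi\cdot b_n(\xi)+\tfrac12\p^2_{x_ix_j}\Phi\,a^{il}a^{jl}
+\p^2_{x_iz_j}\Phi\,a^{il}e^{jl}+\tfrac12\p^2_{z_iz_j}\Phi\,e^{il}e^{jl}\Big]\dif t.
\end{align*}
Before the time $\tau:=\inf\{t:|\xi_t|\vee|\eta_t|\geq R\}$ we have
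$|a|+|b_n(\xi)|\leq C$. We also have $|e|\leq C(\delta+|Z|)$, because $\sigma$ is
Lipschitz and $\eps_n,\eps_k\leq\delta$. By (\ref{P2}), both square brackets are
then bounded by $C$. By (\ref{P2}) and (\ref{P3}), the first coefficient is at
most $H(\xi)+H(\eta)$ in absolute value, where
$$
H:=1_{B_R}\cdot\Big(G_\delta+\frac C\delta\big(|b_n-b|+|b_k-b|\big)\Big).
$$
This function satisfies (\ref{K1}). Let $N$ be the stochastic integral stopped at
$\tau$, and let $\Theta:=N^*_T$. Then (\ref{K2}) follows from (\ref{P1}), and
(\ref{K3}) from {\bf(F2)}.
\end{proof}

\section{Proof of the Main Result}

Let $\bP:=P\times e^{-\pi|x|^2}\dif x$, a probability measure on
$\Omega\times\mR^d$ with expectation $\bE$. It is equivalent to $P\times\sL$, and
$\bP\leq P\times\sL$.

\medskip

(Step 1): \emph{Uniqueness, and convergence of $X^n$.}
Let $Y$ and $\hat Y$ be almost everywhere stochastic flows for
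$(b_n,\sigma_n)$ and $(b_k,\sigma_k)$, which satisfy (\ref{Den}) on $[0,T]$ with
a constant $K$. If $\eps_n,\eps_k\leq\delta$, we apply Lemma \ref{Key} to
$\xi=Y(x)$ and $\eta=\hat Y(x)$, take expectations, and then integrate in $x$.
This gives
$$
\bE\Big[1_{\{Y^*_T\vee\hat Y^*_T<R\}}\log\Big(1+\frac{(Y-\hat Y)^*_T}{\delta}\Big)\Big]
\leq2KT\kappa|\log\delta|+C.
$$
Hence, for every $r>0$,
\begin{equation}\label{Cau}
\bP\big((Y-\hat Y)^*_T>r\big)\leq\bP\big(Y^*_T\vee\hat Y^*_T\geq R\big)
+\frac{2KT\kappa|\log\delta|+C}{\log(1+r/\delta)}.
\end{equation}
The last term tends to $2KT\kappa$ as $\delta\to0$.

Take $n=k=\infty$, and let $\delta\to0$, $\kappa\to0$ and $R\to\infty$ in this
order. Since the paths are continuous, the right side of (\ref{Cau}) tends to
zero. This proves the uniqueness.

Now take $Y=X^n$ and $\hat Y=X^k$. By Lemma \ref{Le1}, $K$ does not depend on
$n,k$, and the first term on the right of (\ref{Cau}) is $O(R^{-2})$ uniformly
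in $n,k$. Letting first $n,k\to\infty$ and then taking the same three limits, we
see that $(X^n)$ is Cauchy in $\bP$-probability in $C([0,T];\mR^d)$, for every
$T$. Along a subsequence, it converges $\bP$-a.s., locally uniformly in $t$, to a
measurable field $X$. We set $X_t(\omega,x):=x$ on the exceptional set, so that
all paths are continuous. For a.e. $x$, the process $X(x)$ is adapted. By
Fatou's lemma, $X$ satisfies (\ref{Den}) for continuous $\varphi\geq0$, and hence
for Borel $\varphi\geq0$.

\medskip

(Step 2): \emph{Property {\bf(A)}.}
Suppose that Borel functions $f_n,f$ are bounded on each ball, uniformly in $n$,
and that $f_n\to f$ a.e. We claim that
\begin{equation}\label{Lim}
\int^T_0|f_n(X^n_s)-f(X_s)|^2\dif s\to0\quad\text{in $\bP$-probability}.
\end{equation}
Indeed, let $g\in C_c(\mR^d)$. By (\ref{Den}), the $\bP$-integral of this
quantity over $\{(X^n)^*_T\vee X^*_T<R\}$ is at most
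$$
3KT\int_{B_R}\big(|f_n-g|^2+|f-g|^2\big)+3\,\bE\int^T_0|g(X^n_s)-g(X_s)|^2\dif s.
$$
The claim follows by letting $n\to\infty$, then $g\to f$ in $L^2(B_R)$, and then
$R\to\infty$, using (\ref{Mo1}).

We apply (\ref{Lim}) to the four integrands in (\ref{SDE}) and (\ref{Rho}). Along
a further subsequence, these limits hold $\bP$-a.s. for all $T$. So for a.e. $x$,
the corresponding Lebesgue and It\^o integrals converge in $P$-probability. This
proves {\bf(A)}. It also shows that for each $t$ and a.e. $x$,
\begin{equation}\label{RL}
\rho^n_t(x)\to\rho_t(x)\ \text{ in $P$-probability},\qquad\mE\rho_t(x)^4\leq C,
\end{equation}
where the bound comes from (\ref{Mo2}) and Fatou's lemma. We take for $\rho_t$
the jointly measurable version given by the limit of $\rho^n_t$ in
$\bP$-probability.

\medskip

(Step 3): \emph{Property {\bf(B)}.}
There is nothing to prove in {\bf(B)} and {\bf(C)} at time $0$. From now on we
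fix a time $T>0$ and write $\rho:=\rho_T$. Let $0\leq\psi\in C_c(\mR^d)$ and
$F_n:=\psi(X^n_T)\rho^n_T$. By {\bf(F1)}, $\int F_n\dif x=\int\psi$ a.s. By the
Cauchy--Schwarz inequality and (\ref{Mo2}) with $p=-4d$,
$$
\big(\mE F_n(x)^2\big)^{1/2}\leq C(1+|x|^2)^{-d}.
$$
Together with (\ref{RL}), this gives $F_n(x)\to\psi(X_T(x))\rho(x)$ in $L^1(P)$
for a.e. $x$, and then in $L^1(P\times\sL)$ by dominated convergence. Thus
$\int\psi(X_T)\rho=\int\psi$ a.s. We use this for countably many $\psi$, which
increase to the indicators of the open boxes with rational vertices, and obtain
\begin{equation}\label{CV}
(\rho\sL)\circ X_T=\sL\quad\text{a.s.}
\end{equation}
Since $\rho>0$ a.e., it follows that $\sL\circ X_T\ll\sL$ a.s. This completes
{\bf(B)}.

\medskip

(Step 4): \emph{Property {\bf(C)}.}
For each $\omega$ satisfying (\ref{CV}), we use {\bf(F3)} to write
$\rho\sL=\int\nu_w\dif w$, with $\nu_w$ carried by $\{X_T=w\}$. We shall show
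that almost every $\nu_w$ is a Dirac mass.

Fix $R>0$ and two closed balls $U,V$ at distance $r>0$ from each other. Let
$U_R:=\{x\in U:X(x)^*_T<R\}$, define $V_R$ likewise, and set
$$
I_\delta:=\frac1{|B_\delta|}\int_{U_R}\int_{V_R}
1_{\{|X_T(x)-X_T(y)|\leq\delta\}}\,\rho(x)\rho(y)\,\dif y\dif x.
$$
The functions $w\mapsto\nu_w(U_R)$ and $w\mapsto\nu_w(V_R)$ are bounded by $1$,
and they are a.s. integrable by (\ref{RL}). Therefore, a.s.,
\begin{equation}\label{I0}
I_\delta=\int\nu_w(U_R)\bigg(\frac1{|B_\delta|}\int_{B_\delta}\nu_{w+z}(V_R)\dif z\bigg)\dif w
\ \xrightarrow{\delta\to0}\ I_0:=\int\nu_w(U_R)\nu_w(V_R)\dif w.
\end{equation}

Let $\kappa>0$, take $H$ from Lemma \ref{Key} with $n=k=\infty$, and put
$$
L:=|\log\delta|,\qquad h(x):=\int^T_0H(X_s(x))\dif s.
$$
By (\ref{Den}) and (\ref{K1}), $\mE\int h\,\dif x\leq KT(\kappa L+C)$. We divide
the pairs $(x,y)$ counted in $I_\delta$ into three classes. Below, $C_0$ denotes
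constants that depend on neither $\kappa$ nor $\delta$.

For the pairs with $h(x)\geq L/4$, we integrate first in $y$ over all of $\mR^d$.
By (\ref{CV}), this integral equals $|B_\delta|$. By (\ref{RL}) and the
Cauchy--Schwarz and Chebyshev inequalities, these pairs contribute to
$\mE I_\delta$ at most
$$
\mE\int_U1_{\{h\geq L/4\}}\,\rho\,\dif x\leq C_0(\kappa+C/L)^{1/2}.
$$
The same bound holds for the pairs with $h(y)\geq L/4$.

For the remaining pairs, we use (\ref{K2}) with $\xi=X(x)$ and $\eta=X(y)$. Since
$|x-y|\geq r$ and $|X_T(x)-X_T(y)|\leq\delta$, it gives
$$
L+\log(r/2)\leq C+L/2+\Theta,
$$
so that $\Theta\geq L/4$ once $\delta$ is small. By (\ref{K3}), for a.e. fixed
$(x,y)\in U\times V$, the probability that $(x,y)$ is such a pair is at most
$2e^{-L^2/C}$. By H\"older's inequality and (\ref{RL}), these pairs contribute at
most $C_0\delta^{-d}e^{-L^2/(2C)}$.

Altogether, for small $\delta$,
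$$
\mE I_\delta\leq C_0(\kappa+C/L)^{1/2}+C_0e^{dL-L^2/(2C)}.
$$
By (\ref{I0}) and Fatou's lemma, $\mE I_0\leq C_0\sqrt\kappa$. As $\kappa$ is
arbitrary, $I_0=0$ a.s.

Now let $R\to\infty$ through the integers, and let $(U,V)$ run through the pairs
of disjoint closed balls with rational centers and radii. We find that a.s., for
a.e. $w$, $\nu_w(U)\nu_w(V)=0$ for all these pairs. The support of such a $\nu_w$
is a single point $Y(w)$, and $Y(w)=\int x\,\nu_w(\dif x)$ is measurable in $w$.
The two properties of the disintegration now read
$$
\sL\circ Y=\rho\sL,\qquad X_T(Y(w))=w\ \text{ for a.e. }w.
$$
They imply
$$
\int1_{\{Y(X_T(x))\neq x\}}\,\rho(x)\dif x=\int1_{\{Y(X_T(Y(w)))\neq Y(w)\}}\dif w=0,
$$
so $Y(X_T(x))=x$ for a.e. $x$. Hence {\bf(C)} holds with $X_T^{-1}=Y$, the
integrability condition being ensured by Remark \ref{Re}. Theorem \ref{Main} is
proved.\qed

\end{document}
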